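\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{{\cal W}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Analytic Theory for the Onset of Non-Fermi-Liquid Behavior\\
in the Fluctuation Exchange Approximation\\ of the Doped 2D Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the self consistent fluctuation exchange equations of the doped 2D
Hubbard model in the weak coupling limit, on both sides of the mean field
antiferromagnetic instability. We prove that a stable paramagnetic solution
exists and determine its asymptotic form, with all dynamical fluctuations
included. At low doping the static spin fluctuations acquire a finite
amplitude, fixed by an explicit gap equation, and branch cuts replace the
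quasi particle poles. For $T\to0$ the critical doping is
$x_c\simeq(32/\pi)\sqrt{t/U}\,e^{-2\pi\sqrt{t/U}}$ and the amplitude sets in
discontinuously. The residual scattering rate at half filling is $e^{-1/4}$
times the Hartree--Fock gap.
\vskip 3mm\noindent
Key words: A. High-$T_c$ superconductors
\end{abstract}
\maketitle

How the quasi particles disappear with decreasing doping is a basic problem of
the cuprates. Overdoped samples resemble a Fermi liquid (FL), optimally doped
ones a marginal Fermi liquid (MFL)~\cite{VLS}, and underdoped ones are governed
by antiferromagnetic correlations. Langer, Schmalian, Grabowski and
Bennemann~\cite{LSGB} found this sequence by solving the fluctuation exchange
(FLEX) equations~\cite{BSW} of the Hubbard model numerically at $U=4t$. They
also found strong anomalies at the shadow of the Fermi surface (FS), and an
extrapolation of their data suggested a finite scattering rate at $T=0$.

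The analytic understanding of these anomalies rests on an ansatz. Deisz, Hess
and Serene~\cite{DHS} kept only the static fluctuation with momentum
$\bQ=(\pi,\pi)$, took its amplitude from their numerical data, and obtained a
Green function with square root singularities. Vilk and Tremblay~\cite{VT} used
the static limit to show that FLEX misses the splitting of the spectral peak,
and Kontani and Ohno~\cite{KO} used it to argue that FLEX obeys the
Mermin--Wagner theorem. Related ideas exist for pairing
fluctuations~\cite{pair}. None of these arguments bounds the discarded part of
the self-energy. Controlled simulations of the model itself~\cite{sim} are
restricted to finite temperatures, and rigorous expansions~\cite{Riv,BGM}
require $(U/t)\ln^2(t/T)$ or, away from half filling, $(U/t)\ln(t/T)$ to be
small. Existence theorems are available for a local self consistent
scheme~\cite{CKP}. To our knowledge, it has not been shown that the FLEX
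equations have a stable solution below the mean field transition temperature.

In this paper we construct such a solution at weak coupling. We obtain (i) a
proof that the static form of Ref.~\cite{DHS} becomes asymptotically exact,
(ii) a closed equation for its amplitude as a function of doping and
temperature, and (iii) the critical doping, the order of the onset and the
residual scattering rate. All results concern FLEX, not the exact Hubbard model.

Our starting point is the square lattice Hamiltonian
$H=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})
+U\sum_in_{i\uparrow}n_{i\downarrow}$ with $t=1$ and
$\e_\bk=-2(\cos k_x+\cos k_y)$. Let $\omega$ and $\nu$ be fermionic and bosonic
Matsubara frequencies and $\langle\cdot\rangle$ the momentum average. The
equations of Ref.~\cite{LSGB} are
\begin{gather}
G_\bk(\omega)=\frac1{i\omega+\mu-\e_\bk-\Sigma_\bk(\omega)},\qquad
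\Sigma=V\circ G\equiv T\sum_\nu\langle V_\bq(\nu)G_{\bk-\bq}(\omega-\nu)\rangle_\bq,
\nonumber\\
\chi_\bq(\nu)=-T\sum_\omega\langle G_{\bk+\bq}(\omega+\nu)G_\bk(\omega)\rangle,
\qquad x=1-n=-2T\sum_\omega\langle{\rm Re}\,G\rangle,\label{flex}\\
V=UF(y),\qquad y=U\chi,\qquad
F(y)=\frac y2\Big(\frac3{1-y}+\frac1{1+y}-2\Big)=\sum_{n\ge1}F_ny^n,\nonumber
\end{gather}
where $F_n\in\{1,2\}$. We call a solution stable if $|y_\bq(\nu)|<1$ for all
$\bq$ and $\nu$. The natural energy scale is the Hartree--Fock gap $\Delta_0$,
defined on the infinite lattice by
$1/U=\langle(\e^2+\Delta_0^2)^{-1/2}\rangle/2$. The density of states is
$\ln(16/|\e|)/2\pi^2+O(\e^2\ln|\e|)$, and for $U\to0$~\cite{LL}
\begin{equation}
\Delta_0\simeq32e^{-2\pi/\sqrt U},\qquad L\equiv\ln(1/\Delta_0),\qquad
UL^2\to4\pi^2 .
\end{equation}
We take $r_\pm=r_x\pm r_y$ modulo $\ell$, where $\ell$ is any multiple of $4$
with $\ell\ge\Delta_0^{-2}$. All estimates are uniform in the number of sites
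$N=\ell^2/2$.

To state the result, let a bar denote the average over $s\in[-2,2]$ with the
semicircle weight $\sqrt{4-s^2}/2\pi$, and put $E=\sqrt{\e^2+s^2\Delta^2}$.
Since the moments $\overline{s^{2n}}=1,1,2,5,\dots$ are the Catalan numbers,
\begin{equation}
G^\Delta_\bk(z)\equiv\overline{\left(\frac{z+\e_\bk}{z^2-E^2}\right)}
=\frac{z+\e_\bk}{2\Delta^2}\left(1-\sqrt{1-\frac{4\Delta^2}{z^2-\e_\bk^2}}\right)
=\frac1{z-\e_\bk-\Delta^2G^\Delta_{\bk+\bQ}(z)} .\label{GD}
\end{equation}
This is the function of Ref.~\cite{DHS}. With the Fermi function $n_F$ we define
\begin{align}
I(\mu,\Delta)&=\overline{s^2\int_0^\infty d\e\left[
\frac{1-n_F(E-\mu)-n_F(E+\mu)}{E}-\frac1{\sqrt{\e^2+\Delta_0^2}}\right]},\\
X(\mu,\Delta)&=\overline{\int_0^\infty d\e\,[n_F(E+\mu)-n_F(E-\mu)]} .
\end{align}

Our main result is the following. {\em Fix any $T/\Delta_0>0$ and
$\tilde x=\pi^2x/(L\Delta_0)\ge0$. For all sufficiently small $U$,
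Eqs.~(\ref{flex}) have a stable solution, with an amplitude
$0\le\Delta<\Delta_0$, which behaves as follows for $U\to0$.}

{\em (a) $\mu/\Delta_0$ is bounded, and every limit point of $(\mu,\Delta)$, in
units of $\Delta_0$, satisfies}
\begin{equation}
X(\mu,\Delta)=\tilde x\Delta_0,\qquad I(\mu,\Delta)\le0,\qquad
\Delta\,I(\mu,\Delta)=0 .\label{gap}
\end{equation}

{\em (b) $\Delta_0|G_\bk(\omega)-G_\bk^\Delta(i\omega+\mu)|\to0$, uniformly in
$\omega$ and in the momenta with $|\nabla\e_\bk|\le v_U$, for any $v_U\to0$. If
$\tilde x$ is below a positive threshold depending on $T/\Delta_0$, this holds
in the whole Brillouin zone. For every $\tilde x$,
$-{\rm Im}\,\Sigma_\bk(\pi T)\ge c\Delta^2/\Delta_0-o(\Delta_0)$ on the whole
FS, with $c>0$.}

{\em (c) If $I(-\tilde x\Delta_0,0)<0$, the solution can be chosen with
$\Delta=0$ and
$|\Sigma_\bk(\omega)|\le C[U^{3/4}(|\omega|+|\e_\bk|)+U^{1/2}\Delta_0]$.}

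Because of the van Hove singularity, the momenta in (b) include a fraction
$1-o(1)$ of all states with $|\e|\le\Delta_0$ when $v_U\to0$ slowly.

We now prove these statements. We split $\Sigma$ into a part $R$ which vanishes
on the nested FS at low frequency, a small remainder $S$, and a static part, and
find all three from a fixed point theorem. The positive constants $c$, $C$ and
those implied by $\lesssim$ depend only on $T/\Delta_0$ and $\tilde x$. With
$k_\pm=(k_x\pm k_y)/2$ and $\kappa_\pm=\cos k_\pm$ we have
$\e=-4\kappa_+\kappa_-$ and $\bk\cdot\br=k_+r_++k_-r_-$. The momentum mesh is
much finer than $T$, so averages of explicit functions may be replaced by
integrals.

A function $f_\bk$ has a lattice kernel $f(\br)$, and products become
convolutions ($*$) of kernels. We write $\|f\|_p$ for the $\ell^p$ norm of the
{\em kernel}. Thus $|f_\bk|\le\|f\|_1$, $\|f\|_2^2=\langle|f_\bk|^2\rangle$ and
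$\|f\|_\infty\le\langle|f_\bk|\rangle$. Furthermore,
$\tn f^2=T\sum_\omega\|f\|_2^2$, $\delta_\bq f=f_{\bk+\bq}-f_\bk$, and
$\partial$ is the difference quotient between adjacent frequencies. All
propagators and self-energies have the symmetry of the square and obey
$f(-\omega)=f(\omega)^*$.

We first need estimates for the free propagator $g=1/(i\omega-\e)$. The density
of states gives
\begin{equation}
\|g\|_2^2\lesssim\min(L/|\omega|,|\omega|^{-3/2}),\qquad
\langle|g|\rangle\lesssim L^2,\qquad U\tn g^2=1+O(1/L).\label{g0}
\end{equation}
Its decay in space is described by the weight
\[
\Omega(\br)=u(r_+)u(r_-),\qquad u(j)=\frac1{(1+|j|)(1+\Delta_0|j|)} .
\]
We have $\sum_ju(j)\lesssim L$ and $u(j/n)\le n^2u(j)$, and hence
$\Omega*\Omega\lesssim L^2\Omega$.

For $|\omega|\lesssim1$, call $\varphi(\e)$ admissible if
$|\varphi^{(j)}|\lesssim(|\omega|+|\e|)^{-1-j}$ for $j\le4$. We use sectors
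similar to those of Ref.~\cite{Riv}. Divide $\varphi$ smoothly into dyadic
pieces with $|\omega|+|\e|\sim e$ and $e+|\kappa_+|\sim a$. Each piece has size
$1/e$ and is supported in $|\kappa_+|\lesssim a$, $|\kappa_-|\lesssim e/a$. A
derivative in $k_+$ costs $1/a$ and one in $k_-$ costs $a/e$. After two
integrations by parts in each variable, the kernel of $\varphi$ is bounded by a
constant times
\[
\Gamma_\omega=\sum_{|\omega|\lesssim e\le1}\frac{K_e}e,\qquad
K_e=\sum_{e\le a\le1}b_a(r_+)b_{e/a}(r_-),\qquad b_a(j)=\frac a{(1+a|j|)^2}.
\]
From $\sum_{a\gtrsim\Delta_0}b_a\lesssim u$ we get $\sum_eK_e\lesssim\Omega$.
Counting the $a$ between $e(1+|r_-|)$ and $1/(1+|r_+|)$ gives
$K_e\lesssim e\ln(2+\Omega/e)$. Therefore, for each fixed $0<\alpha\le1$,
\begin{equation}
\Gamma_\omega\lesssim(\Omega/|\omega|)^\alpha,\qquad
T\sum_{|\omega|\lesssim1}\Gamma_\omega\lesssim\Omega .\label{Gam}
\end{equation}

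The kernel of $g^2$ is smaller by a logarithm than $\langle|g|^2\rangle$. Its
modulus is at most
$\int_0^\infty d\tau\,\tau e^{-|\omega|\tau}|J_{r_x}(2\tau)J_{r_y}(2\tau)|$, up
to negligible periodic images. Neumann's formula~\cite{Wat}
$J_n(2\tau)^2=\pi^{-1}\int_0^\pi J_0(4\tau\sin\phi)\cos2n\phi\,d\phi$ and the
Schwarz inequality bound this by
$\pi^{-1}\int_0^\pi|\omega|(\omega^2+16\sin^2\phi)^{-3/2}d\phi$. Consequently,
\begin{equation}
\|g^2\|_\infty\lesssim\min(|\omega|^{-1},\omega^{-2}),\qquad
T\sum_\omega\|g^2\|_\infty\lesssim L .\label{g2}
\end{equation}

The last free estimate concerns momentum shifts. Let $q$ be the distance of
$\bq$ from the reciprocal lattice and $\lambda=\ln(1+q/\Delta_0)$. Then
\begin{equation}
\|\delta_\bq g\|_2^2\lesssim\frac{\ln(1+q^2/\omega^2)}{|\omega|},\qquad
c\lambda-C\le\tn{\delta_\bq g}\le C\lambda .\label{shift}
\end{equation}
For the upper bounds it suffices to shift $k_+$. The $k_+$ average of
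$|\delta_\bq g|^2$ is
$\lesssim\min(1,q^2\kappa_-^2/\omega^2)/|\omega\kappa_-|$, and we integrate
over $k_-$ and sum over $\omega$.

For the lower bound, reduce $q_\pm$ modulo $\pi$ to $[-\pi/2,\pi/2]$. Suppose
$|q_+|\ge|q_-|$ and put $\lambda'=\ln(1+|q_+|/\Delta_0)$. For
$0<\omega\ll|q_+|$, consider the momenta with $|\e_\bk|\le\omega$ and
$C\omega/|q_+|\le|\kappa_-|\le1/2$ for which $q_-$ points away from the nearest
zero of $\kappa_-$. They have measure $\gtrsim\omega\ln(|q_+|/\omega)$. For
large $C$ they satisfy $|\kappa_+|\ll|q_+|$, so that
$|\e_{\bk+\bq}|\ge c|q_+\kappa_-|\ge3\omega$ and
$|\delta_\bq g|\gtrsim1/\omega$. This gives $\tn{\delta_\bq g}\ge c\lambda'-C$,
which is the claim unless $\bq$ is close to $\bQ$. In that case also
$\tn{\delta_\bq g}\ge\tn{\delta_\bQ g}-C\lambda'\ge cL-C\lambda'$, and the two
bounds together give $\tn{\delta_\bq g}\gtrsim L$.

Next we dress $g$ with a self-energy $R$. We require $R$ to be particle-hole
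symmetric, i.e., $R(\br,\omega)$ is real on odd and imaginary on even sites, and
\begin{equation}
|R(\br,\omega)|\le\gamma\Omega^2,\qquad
|\partial R(\br,\omega)|\le\gamma\Omega,\qquad\gamma=L^{-7/2}.\label{Rclass}
\end{equation}
On even sites $R$ is odd in $\omega$, so $|R|\le\gamma|\omega|\Omega$. On odd
sites both $r_\pm$ are odd. For odd $r$, the quotient $\cos rk/\cos k$ is a sum
of terms $\pm e^{ijk}$ over even $|j|<|r|$, and
$\sum_{|r|>|j|}u(r)^2\lesssim u(j)$. Hence
$R_\bk=\e_\bk\rho_\bk+\omega\rho'_\bk$, where the kernels of $\rho$ and $\rho'$
are $\lesssim\gamma\Omega$. In particular
$|R_\bk|\lesssim L^{-3/2}(|\omega|+|\e_\bk|)$.

The propagator $G^s=1/(i\omega-\e-R)$ therefore equals $g[1+O(L^{-3/2})]$ in
momentum space. Its kernel obeys
\begin{equation}
|G^s|+|\omega\,\partial G^s|\lesssim\Big(\frac\Omega{|\omega|}\Big)^\alpha,
\qquad T\sum_\omega|G^s|^2\lesssim\Omega,\qquad
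T\sum_\omega|G^s|\lesssim\Omega\quad(\br\ne0).\label{Gs}
\end{equation}
To see this for $|\omega|\lesssim1$, expand in $\rho$ and $\rho'$. The
coefficients $g^{n+1}\e^j\omega^{n-j}$ are admissible up to a factor $C^n$.
Thus $|G^s|\lesssim\Gamma_\omega*P$ with
$P=\sum_n(C\gamma\Omega)^{*n}\le\delta_{\br0}+C'\gamma\Omega$. The same
expansion of $\partial G^s=G^s(\omega)G^s(\omega+2\pi T)(\partial R-i)$ bounds
$|\omega\,\partial G^s|$ in the same way. Now use Eq.~(\ref{Gam}),
$\Omega*P\lesssim\Omega$ and, by Jensen's inequality,
$\Omega^\alpha*P\lesssim\Omega^\alpha$.

For $|\omega|>1$, the kernels of $\omega^2(g-1/i\omega)$ and $R/\gamma$ are
$\lesssim K_1$, and $K_1*K_1\lesssim K_1\le\Omega$. So the kernels of
$G^s-1/i\omega$ and $\partial G^s$ are $\lesssim\Omega/\omega^2$. The middle
bound in Eq.~(\ref{Gs}) follows from the first, with $\alpha=1/4$ for
$|\omega|<\Omega$ and $\alpha=1$ otherwise.

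The static fluctuations cannot be treated by expansion. We describe them by
weights $w_\bq=w_{-\bq}\ge0$ with $\Delta^2\equiv\sum_\bq w_\bq\le\Delta_0^2$,
and write $(\W G)_\bk=\sum_\bq w_\bq G_{\bk-\bq}$. For $\omega>0$ consider
\begin{equation}
G_\bk=\frac1{h_\bk-(\W G)_\bk},\qquad{\rm Im}\,h_\bk\ge\omega/2 .\label{qve}
\end{equation}
Brouwer's theorem gives a solution with $|G|\le2/\omega$ and
$m=-{\rm Im}\,G>0$. Its stability follows from an argument of Ref.~\cite{AEK}.
Since $m=|G|^2({\rm Im}\,h+\W m)$, we have $|G|^2\W m\le\theta m$ with
$\theta=(1+\omega^2/4\Delta_0^2)^{-1}\le1-c$. The Schur test with the function
$m/|G|$ shows that the operator $|G|\W|G|$ has norm at most $\theta$. If $G'$ is
a solution for $h'$, the Schwarz inequality gives the same bound for
$|GG'|^{1/2}\W|GG'|^{1/2}$. Iterating $G-G'=GG'[h'-h+\W(G-G')]$ then yields
\begin{equation}
\|G-G'-GG'(h'-h)\|_2\lesssim(\Delta_0/\omega)^2\,\|GG'(h'-h)\|_2 .\label{stab}
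\end{equation}
Thus the solution is unique, continuous in $w$ and analytic in $h$.

We define $G$ by Eq.~(\ref{qve}) with $h=i\omega+\mu-\e-R-S$, where
\begin{equation}
\|S(\omega)\|_1\le\Delta_0L^{-3/4},\qquad|\mu|\le\mu_1 .\label{Sclass}
\end{equation}
Here $\mu_1$ is a multiple of $\Delta_0$ so large that
$X(-\mu_1,\Delta)>(\tilde x+1)\Delta_0$ for all $\Delta\le\Delta_0$. The
condition on $h$ holds because $|{\rm Im}\,R_\bk|\lesssim L^{-3/2}|\omega|$.
From $|G|\le2/|\omega|$ and $|\W G|\le2\Delta_0^2/|\omega|$ we get
$|G_\bk|\lesssim|g_\bk|$, and so
\begin{equation}
D\equiv G-G^s=GG^s(S-\mu+\W G)
=g^2(S-\mu)+O\big[\Delta_0|g|^2(L^{-3/2}+\Delta_0/|\omega|)\big].\label{D}
\end{equation}
Eqs.~(\ref{g0}) and (\ref{g2}) now give
\begin{equation}
\|D\|_2^2\lesssim\frac{\Delta_0^2L}{|\omega|^3},\qquad
\|D\|_\infty\lesssim\frac{\Delta_0L}{|\omega|},\qquad
T\sum_\omega\|D\|_\infty\lesssim\Delta_0L,\qquad
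\tn{G-g}\lesssim L^{1/2}.\label{Db}
\end{equation}
Below, $p(\br)$ stands for any nonnegative function with $\|p\|_1\lesssim L$ and
$\|p\|_\infty\lesssim\Delta_0L^2$. The function $T\sum_\omega|D(\br,\omega)|^2$
is of this kind. Hence the bubble of $G$, which is real and even in $\nu$,
satisfies $|y(\br,\nu)|\lesssim U(\Omega+p)$.

We turn to the effective interaction. The difficulty is that $\|y\|_1$ can be
$1+o(1)$, so the series $F(y)$ is at the border of convergence. The free bubble
$y^0$, built from $g$, is bounded by $Y(\br)=UT\sum_\omega|g(\br,\omega)|^2$,
and $\|Y\|_1=1+O(1/L)$. A fixed fraction of this weight lies at
$|r_+|>\Delta_0^{-3/4}$. Indeed, Eq.~(\ref{shift}) with
$q_+\simeq\Delta_0^{4/5}$ and $q_-=0$ gives
$\sum_\br Y|1-e^{iq_+r_+}|^2\ge c$, and smaller $|r_+|$ contribute only
$O(\Delta_0^{1/10})$ to this sum.

Let $B_\pm(\br,\nu)$ equal $y^0/2$ for $|r_\pm|>\Delta_0^{-3/4}$ and vanish
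otherwise. We define the regular interaction
\begin{equation}
V^r=U\,[F(y-B_+)+F(y-B_-)-F(y-B_+-B_-)] .
\end{equation}
By Eq.~(\ref{Db}) and the Schwarz inequality,
$\sum_\br\sup_\nu|y-y^0|\lesssim L^{-1/2}$. Each of the three arguments
therefore has a $\nu$-independent majorant $f\lesssim U(\Omega+p)$ with
$\|f\|_1\le1-c_0$, where $c_0>0$ is fixed.

To bound $f^{*n}$, write $f=f_1+f_2$ with $0\le f_1\lesssim U\Omega$ and
$0\le f_2\lesssim Up$. The terms containing $f_2$ sum to at most
$nf_2*f^{*(n-1)}$. In $f_1^{*n}(\br)$, one step covers at least $|r_+|/n$ in the
$+$ direction and one covers at least $|r_-|/n$ in the $-$ direction. If these
steps coincide, they give a factor $\lesssim n^4U\Omega(\br)$. If they differ,
summing over their two remaining coordinates gives
$\lesssim n^4U^2L^2\Omega(\br)\lesssim n^4U\Omega(\br)$. Thus
$f_1^{*n}\lesssim n^6(1-c_0)^nU\Omega$, and we obtain
\begin{equation}
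|V^r(\br,\nu)|\lesssim U^2(\Omega+p),\qquad
\|\partial V^r\|_\infty\lesssim U^2L^4,\qquad
\|V^r\|_1\lesssim U^2|\nu|^{-1/2}\quad(|\nu|\ge1).\label{Vr}
\end{equation}
The second bound uses
$\|\partial y\|_\infty\le U\sup_\omega\|G\|_\infty\,
T\sum_\omega\|\partial G\|_\infty\lesssim UL^4$. The third uses
$\|y\|_1\le UT\sum_\omega\|G(\omega)\|_2\|G(\omega+\nu)\|_2
\lesssim U|\nu|^{-1/2}$. Both estimates also hold for $B_\pm$.

The rest of the interaction is small, except where $y$ is very close to one.
Choose $n_0=O(L)$ with $(1-c_0/2)^{n_0}\le\Delta_0^2$, and split $F=F_\le+F_>$
into the powers up to and above $n_0$. Let $[y]$ be the point of
$[-1+U^2,1-U^2]$ nearest to $y$, and put $\tilde V=UF_\le(y)+UF_>([y])$. Then
\begin{equation}
\|\tilde V-V^r\|_\infty+\|\tilde V-V^r\|_2^2\lesssim\Delta_0^{7/5}.\label{Vc}
\end{equation}
To prove this, note that the kernel of the product $B_+B_-$ has
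$\|B_+B_-\|_\infty\lesssim(UL\Delta_0^{3/4})^2$ and $\|B_+B_-\|_1\lesssim1$.
Hence $\|B_+B_-\|_2^2\lesssim\Delta_0^{3/2}$. The term of order $n\le n_0$ in
$\tilde V-V^r$ is
\[
UF_n\,n(n-1)B_+B_-\int_0^1\!da\int_0^1\!db\,(y-aB_+-bB_-)^{n-2}.
\]
The integral has $\ell^1$ norm at most
$(1+CL^{-1/2})^{n_0}=\Delta_0^{-o(1)}$, so these terms obey Eq.~(\ref{Vc}). The
powers above $n_0$ sum to $O(\Delta_0^2)$ unless $|y_\bq|>1-c_0/2$. That
requires both $|B_{\pm,\bq}|\ge c_0/2$, which by Chebyshev's inequality happens
only on a fraction $O(\Delta_0^{3/2})$ of the zone. There
$|F_>([y])|\lesssim U^{-2}$, and Eq.~(\ref{Vc}) follows. The last bound in
Eq.~(\ref{Vr}) holds for $\tilde V$ as well.

We can now close the self consistency loop. Given $(R,S,w,\mu)$, let $R'$ be the
part of the kernel $V^r\circ G^s$ on the sites with $\Omega\ge\Delta_0L^2$, and
let $S'=\tilde V\circ G-R'$. Let $\mu'$ be the point of $[-\mu_1,\mu_1]$ nearest
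to $\mu+x[G]-x$, where $x[G]$ is the doping computed from $G$. For the weights,
put
\[
\tilde y_\bq=y_\bq(0)-\max\big\{0,\ \max_{\bq'}y_{\bq'}(0)-1+\eta\big\},\qquad
w'_\bq=\frac{TU}N\,[F_>(\tilde y_\bq)-F_>(1-U^2)]
\]
if $\tilde y_\bq>1-U^2$, and $w'_\bq=0$ otherwise. If $\sum w'$ exceeds
$\Delta_0^2$, we rescale $w'$ to this total. We take $\eta>0$ so small that a
single momentum with $\tilde y_\bq=1-\eta$ makes the sum exceed $\Delta_0^2$.

This map preserves Eq.~(\ref{Rclass}). First, $R'$ is particle-hole symmetric
because $V^r$ is real. On its support $|V^r|\lesssim U^2\Omega$, so
Eq.~(\ref{Gs}) gives $|R'|\lesssim U^2\Omega^2$. At $\br=0$ we use the decay of
$V^r$ in $\nu$ instead. To bound $\partial R'$, split $G^s(\br,\omega)$ at
$|\omega|=\Omega L^{-6}$. For the lower part we let $\partial$ act on $V^r$ and
use $\|G^s\|_\infty\lesssim L^2$, which gives $U^2\Omega$. For the upper part we
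let it act on $G^s$. By Eq.~(\ref{Gs}) with $\alpha=1/24$, this part has total
variation $\lesssim L^{1/4}$. Thus $|\partial R'|\lesssim U^2L^{1/4}\Omega$, and
$U^2L^{1/4}\ll\gamma$.

It also preserves Eq.~(\ref{Sclass}). We write
\[
S'=V^r\circ D+(V^r\circ G^s-R')+(\tilde V-V^r)\circ(G^s+D).
\]
By Eqs.~(\ref{Db}) and (\ref{Vr}), the first term has $\ell^1$ norm
$\lesssim U^2L^2\cdot\Delta_0L$. The second has norm
$\lesssim U^2\sum_{\Omega<\Delta_0L^2}(\Omega+p)\Omega\lesssim U^2\Delta_0L^3$.
By Eq.~(\ref{Vc}), the third has norm
$\lesssim\Delta_0^{7/5}L^2+\Delta_0^{7/10}(\Delta_0L)^{1/2}$. Altogether
$\|S'\|_1\lesssim\Delta_0/L$.

The allowed $(R,S,w,\mu)$ form a convex set which is compact in the product
topology. The map is continuous, since the frequency sums converge uniformly on
this set. By the Schauder--Tychonoff theorem it has a fixed point. It remains to
evaluate this fixed point and to show that none of our cutoffs is active there.

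We first locate the static fluctuations. Inversion symmetry gives
\begin{equation}
\Phi(\bq)\equiv\chi_\bQ(0)-\chi_{\bQ+\bq}(0)
=-\frac T2\sum_\omega\langle(\delta_\bq G)_\bk(\delta_\bq G)_{\bk+\bQ}\rangle .
\end{equation}
Let a hat denote quantities computed with the same $w$ and $\mu$ but $R=S=0$.
Eq.~(\ref{stab}) gives
\begin{equation}
\tn{G-\hat G}\lesssim\tn{g^2(R+S)}\lesssim L^{-1/4},\qquad
|\chi_\bq(\nu)-\hat\chi_\bq(\nu)|\lesssim L^{3/4}.\label{hat}
\end{equation}
The function $\hat G_{\bk+\bq}$ solves Eq.~(\ref{qve}) with shifted $h$, and
$\hat G=g[1+O(\Delta_0/|\omega|)]$. So Eq.~(\ref{stab}) also gives
\begin{equation}
\|\delta_\bq\hat G-\delta_\bq g\|_2\lesssim
(\Delta_0/|\omega|)\,\|\delta_\bq g\|_2 .\label{dG}
\end{equation}
With $g_{\bk+\bQ}=-g_\bk^*$ and Eq.~(\ref{shift}) we find
$\hat\Phi=\frac12\tn{\delta_\bq g}^2+O(1+\lambda)$ and
$|\Phi-\hat\Phi|\lesssim L^{-1/4}(1+\lambda)$. Therefore
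\begin{equation}
\Phi(\bq)\ge c\lambda^2-C .\label{Phi}
\end{equation}
If $w_{\bQ+\bq}>0$, then $\tilde y_{\bQ+\bq}>1-U^2>\tilde y_\bQ-U^2$, i.e.,
$\Phi(\bq)<U$. Hence $w$ is supported within a distance $q_*\lesssim\Delta_0$ of
$\bQ$.

For small $|\mu|/\Delta_0$ we even have $q_*=o(\Delta_0)$. To see this, keep $w$
fixed and let $q\lesssim\Delta_0$. The function $\hat\Phi$ is analytic in the
disk $|\mu|<\pi T/2$, where it is $O(\lambda^2)$ by Eq.~(\ref{dG}). At $\mu=0$
uniqueness gives $\hat G_{\bk+\bQ}=-\hat G^*_\bk$, so
$\hat\Phi=\frac12\tn{\delta_\bq\hat G}^2$. Keep one frequency in this sum, equal
to a large multiple of $\Delta_0$. There
$\|\delta_\bq g\|_2^2\gtrsim q^2/\omega^3$ by Taylor expansion, and
Eq.~(\ref{dG}) gives $\hat\Phi\gtrsim\lambda^2$. By Cauchy's estimate this
persists for small $|\mu|/\Delta_0$, and then $\lambda^2\lesssim L^{-1/4}$ on
the support of $w$.

We next compare $G$ with $G^\Delta$. Add a complex constant $\zeta$ to $h$ and
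to the argument of $G^\Delta$. Then
\[
G-G^\Delta=GG^\Delta\big[\W(G-G^\Delta)+R+S
+\W G^\Delta-\Delta^2G^\Delta_{\bk+\bQ}\big].
\]
By Eq.~(\ref{GD}), the last two terms sum to
$O[q_*(|\nabla\e_\bk|+\Delta_0)]$. In the disk $|\zeta-3i\Delta_0|\le\Delta_0$
we have $\Delta^2|GG^\Delta|\le1/4$, so the equation can be iterated pointwise.
Each factor $\W$ changes $|\nabla\e|$ by only $O(\Delta_0)$. We obtain
\begin{equation}
\Delta_0|G_\bk-G^\Delta_\bk|\lesssim
\big(L^{-3/4}+|\nabla\e_\bk|\,q_*/\Delta_0\big)^\beta\label{point}
\end{equation}
with $\beta=1$ in this disk. The function $\Delta_0(G-G^\Delta)$ is analytic and
bounded for ${\rm Im}\,\zeta>-\pi T/4$. The two constants theorem therefore
extends Eq.~(\ref{point}) to $\zeta=0$ with some fixed $\beta>0$.

This estimate determines $\chi_\bQ(0)$ and $x[G]/\Delta_0$ to order $L$. By
Eqs.~(\ref{g2}) and (\ref{D}), and since $x[G^s]=0$, each differs from its value
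for $G^\Delta$ by $o(L)$ plus the sum of a function bounded by
$C\Delta_0|g|^2/|\omega|$. The region $|\omega|+|\e|>M\Delta_0$ contributes
$O(L/\sqrt M)$ to this sum. The region $|\nabla\e|>v$ contributes $O(1)$ at
fixed $v$. In the rest we use Eq.~(\ref{point}). Letting $U\to0$, then $v\to0$,
then $M\to\infty$ shows that the differences are $o(L)$. Eq.~(\ref{GD}) implies
$G^\Delta_\bk G^\Delta_{\bk+\bQ}=\overline{s^2/(z^2-E^2)}$, and the Matsubara
sums give
\begin{equation}
\chi_\bQ(0)=\frac1U+\frac L{2\pi^2}\,[I(\mu,\Delta)+o(1)],\qquad
x[G]=\frac L{\pi^2}\,[X(\mu,\Delta)+o(\Delta_0)].\label{lim}
\end{equation}

Finally we remove the cutoffs. Since $X$ is odd in $\mu$, Eq.~(\ref{lim}) and
the choice of $\mu_1$ exclude a fixed point with $\mu=\pm\mu_1$. Hence $x[G]=x$.
Next, dropping the Fermi functions only increases $I$. With $s=2\cos\phi$,
\[
\overline{s^2\ln|s|}=\frac1\pi\int_0^\pi(1-\cos4\phi)\ln|2\cos\phi|\,d\phi
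=\frac14,
\]
and therefore
\begin{equation}
I(\mu,\Delta)\le\overline{s^2\ln(\Delta_0/|s|\Delta)}
=\ln(\Delta_0/\Delta)-1/4 .\label{Ib}
\end{equation}
If $\Delta>0$, some $y_\bq(0)$ exceeds $1-U^2$, so Eqs.~(\ref{Phi}) and
(\ref{lim}) give $I\ge-o(1)$. By Eq.~(\ref{Ib}) we must have $\Delta<\Delta_0$.
Thus $w$ was not rescaled, $\tilde y_\bq=y_\bq(0)<1$, and $I\le o(1)$. This
gives Eq.~(\ref{gap}).

For the cutoff $[y]$ we use a spectral representation. By Theorem 2.1 of
Ref.~\cite{AEK}, the solution of Eq.~(\ref{qve}) with $h=z-\e_\bk$,
${\rm Im}\,z>0$ and a symmetric nonnegative $\W$ has the form
$\int dA_\bk(a)/(z-a)$, with compactly supported probability measures $A_\bk$.
The expansion at large $z$ shows that $A_\bk$ has mean $\e_\bk$ and variance
$\Delta^2$. Hence
\[
\hat\chi_\bq(\nu)=\Big\langle\iint dA_\bk(a)\,dA_{\bk+\bq}(b)\,
\frac{n_F(a-\mu)-n_F(b-\mu)}{b-a}\,\frac{(a-b)^2}{\nu^2+(a-b)^2}\Big\rangle ,
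\]
where the last factor is $1$ for $\nu=0$. Thus
$0\le\hat\chi_\bq(\nu)\le\hat\chi_\bq(0)$. By Eqs.~(\ref{hat}) and (\ref{Phi}),
$y\ge-o(1)$ everywhere, and $y\le1-c$ for $|\bq-\bQ|\ge\Delta_0^{3/4}$.

For the remaining $\bq$, take the momenta with $|\e_\bk|\le\Delta_0$ and
$\Delta_0^{1/2}\le|\kappa_-|\le\Delta_0^{1/4}$. They have measure
$\gtrsim\Delta_0L$ and satisfy $|\e_{\bk+\bq}|\lesssim\Delta_0$. By Chebyshev's
inequality, each contributes $\gtrsim1/\Delta_0$ to
$\hat\chi_\bq(0)-\hat\chi_\bq(\nu)$ when $\nu\ne0$. With Eq.~(\ref{hat}) this
gives $y_\bq(\nu)\le1-c/L<1-U^2$.

So $[y]$ differs from $y$ only where $\nu=0$ and $y>1-U^2$, and there $w$
supplies exactly the missing part of $V$. Therefore $R+S+\W G=V\circ G$, and $G$
is a stable solution of Eqs.~(\ref{flex}). This proves (a).

The convergence in (b) is Eq.~(\ref{point}), since small $\tilde x$ implies
small $|\mu|/\Delta_0$ by Eq.~(\ref{gap}). The bound on ${\rm Im}\,\Sigma$
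follows from $q_*\lesssim\Delta_0$ and from
$-{\rm Im}\,G(\pi T)\ge\pi T|G|^2/2\gtrsim1/\Delta_0$ for $|\e|\lesssim\Delta_0$.
For (c) we repeat the construction with $w\equiv0$. Since $X(\mu,0)=-\mu$,
Eqs.~(\ref{Phi}) and (\ref{lim}) give $y_\bq(0)\le1-c/L$. No cutoff is active,
and $\Sigma=R+S$. This completes the proof.

We now discuss the phase diagram which follows from Eq.~(\ref{gap}). The line
$I(-\tilde x\Delta_0,0)=0$ is the familiar mean field instability line,
\[
\ln\frac{T_0}T={\rm Re}\,\psi\Big(\frac12+\frac{i\tilde x\Delta_0}{2\pi T}\Big)
-\psi\Big(\frac12\Big),\qquad T_0=\frac{e^{\gamma_E}}\pi\Delta_0,
\]
where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. Outside
this line, (c) provides a solution with sharp quasi particles on the scale
$\Delta_0$. Inside it, Eq.~(\ref{gap}) forces $\Delta>0$. For $T/\Delta_0\to0$
the line ends at $\tilde x=1/2$, i.e., restoring $t$, at
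\begin{equation}
x_c\simeq\frac{\Delta_0}{\pi\sqrt{tU}}
\simeq\frac{32}\pi\sqrt{\frac tU}\;e^{-2\pi\sqrt{t/U}} .
\end{equation}
In the same limit the equations for $\Delta>0$ become
\begin{equation}
\overline{s^2\ln\Big|\,|\mu|+\sqrt{\mu^2-s^2\Delta^2}\,\Big|}=\ln\Delta_0,\qquad
\overline{{\rm Re}\sqrt{\mu^2-s^2\Delta^2}}=\tilde x\Delta_0 .
\end{equation}
At half filling they give $\Delta=e^{-1/4}\Delta_0$. By Eq.~(\ref{Ib}) this is
the largest amplitude at any doping and temperature.

For small $d=\Delta^2/\mu^2$ the two equations read
$\ln(\Delta_0/2|\mu|)=-d/2-15d^2/32$ and
$\ln(\tilde x\Delta_0/|\mu|)=-d/2-3d^2/8$, up to $O(d^3)$. The linear terms
cancel in the difference,
\begin{equation}
\ln(x/x_c)=\tfrac3{32}(\Delta/\mu)^4+O[(\Delta/\mu)^6].
\end{equation}
Solutions with small amplitude thus lie at $x>x_c$, where they coexist with the
solution $\Delta=0$. As $x$ approaches $x_c$ from below, $\Delta$ stays finite.
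At weak coupling and $T\to0$ the onset is therefore discontinuous, unlike the
smooth crossover seen at $U=4t$ and finite $T$~\cite{LSGB}.

The excitations follow by continuing the limiting function (\ref{GD}) to real
frequencies $\omega$. It has no pole for $\Delta>0$. With $z=\omega+\mu$, its
self-energy $\Delta^2G^\Delta_{\bk+\bQ}$ gives the scattering rate
\begin{equation}
-{\rm Im}\,\Sigma_\bk=\frac{|z-\e_\bk|}2\sqrt{\frac{4\Delta^2}{z^2-\e_\bk^2}-1}
\qquad{\rm for}\quad0<z^2-\e_\bk^2<4\Delta^2,
\end{equation}
and zero otherwise. For hole doping and $\omega\to0^-$ the rate behaves as
$\Delta|\omega/2\mu|^{1/2}$ at $\e_\bk=\mu$, and diverges as
$\Delta|2\mu/\omega|^{1/2}$ on the shadow line $\e_\bk=-\mu$. On both lines it
vanishes for small $\omega>0$. This is the weak coupling counterpart of the
particle-hole asymmetry and the shadow anomaly of Ref.~\cite{LSGB}. At
$\omega=0$ the rate stays finite for $T\to0$ wherever
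$\mu^2-4\Delta^2<\e_\bk^2<\mu^2$. At half filling we obtain, on the whole FS,
\begin{equation}
-{\rm Im}\,\Sigma_{\bk_F}(\omega\to0,\,T\to0)=e^{-1/4}\Delta_0
\simeq32\,t\,e^{-1/4}\,e^{-2\pi\sqrt{t/U}} .
\end{equation}

The scope of these results is limited in several ways. The theorem holds on the
Matsubara axis, the limit $T/\Delta_0\to0$ is taken after $U\to0$, and we do not
exclude further solutions. The dopings involved are exponentially small, and we
make no quantitative claim at $U=4t$. The difference between FL and MFL behavior
lies in $R+S$, which we have bounded but not evaluated. Finally, vertex
corrections are important in this regime and change the line shape of the
Hubbard model itself~\cite{VT,sim}.

In conclusion, we have constructed a stable solution of the FLEX equations at
weak coupling on both sides of the mean field instability. We have shown that
all fluctuations other than the static ones near $\bQ$ are asymptotically
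negligible on the scale $\Delta_0$. The loss of the quasi particles with
decreasing doping and the residual scattering rate, known so far from numerical
data and from an ansatz, thereby follow from the equations themselves.
Eq.~(\ref{gap}) fixes their dependence on doping and temperature without
adjustable parameters.

\begin{thebibliography}{99}
\bibitem{VLS} C.~M. Varma, P.~B. Littlewood, S. Schmitt-Rink, E. Abrahams, and
A.~E. Ruckenstein, Phys. Rev. Lett. {\bf 63}, 1996 (1989).
\bibitem{LSGB} M. Langer, J. Schmalian, S. Grabowski, and K.~H. Bennemann,
{\em Electronic Theory for the Transition from Fermi-Liquid to Non-Fermi-Liquid
Behavior in High-$T_c$ Superconductors}, arXiv preprint (1995).
\bibitem{BSW} N.~E. Bickers, D.~J. Scalapino, and S.~R. White, Phys. Rev. Lett.
{\bf 62}, 961 (1989).
\bibitem{DHS} J.~J. Deisz, D.~W. Hess, and J.~W. Serene, Phys. Rev. Lett.
{\bf 76}, 1312 (1996); cond-mat/9512084.
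\bibitem{VT} Y.~M. Vilk and A.-M.~S. Tremblay, J. Phys. I (France) {\bf 7}, 1309
(1997); cond-mat/9702188.
\bibitem{KO} H. Kontani and M. Ohno, Phys. Rev. B {\bf 74}, 014406 (2006),
Appendix A; cond-mat/0607595.
\bibitem{pair} O. Tchernyshyov, Phys. Rev. B {\bf 56}, 3372 (1997);
T. Kita, arXiv:2505.09910.
\bibitem{sim} T. Sch\"afer {\em et al.}, Phys. Rev. X {\bf 11}, 011058 (2021);
F. \v{S}imkovic, R. Rossi, A. Georges, and M. Ferrero, Science {\bf 385},
eade9194 (2024).
\bibitem{Riv} V. Rivasseau, J. Stat. Phys. {\bf 106}, 693 (2002); S. Afchain,
J. Magnen, and V. Rivasseau, cond-mat/0409231 and cond-mat/0412401.
\bibitem{BGM} G. Benfatto, A. Giuliani, and V. Mastropietro, Ann. Henri
Poincar\'e {\bf 7}, 809 (2006).
\bibitem{CKP} \'E. Canc\`es, A. Kirsch, and S. Perrin-Roussel, arXiv:2406.03384.
\bibitem{LL} J.~E. Hirsch, Phys. Rev. B {\bf 31}, 4403 (1985); E. Langmann and
J. Lenells, arXiv:2501.18141, Theorem 1.1.
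\bibitem{Wat} G.~N. Watson, {\em A Treatise on the Theory of Bessel Functions}
(Cambridge University Press, 1944), Sec.~2.6.
\bibitem{AEK} O. Ajanki, L. Erd\H{o}s, and T. Kr\"uger, {\em Quadratic Vector
Equations on Complex Upper Half-Plane}, Mem. Amer. Math. Soc. {\bf 261},
No.~1261 (2019).
\end{thebibliography}
\end{document}
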